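\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\Lc}{\mathcal L}
\newcommand{\cc}{\mathcal C}
\newcommand{\Od}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\rank}{rank}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmG}{Theorem (Gromov)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Closed Reeb orbits on spherizations\\ by finite-dimensional Morse theory}
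\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Si$ be a fiberwise starshaped hypersurface in the cotangent bundle of a closed
manifold $M$. Using Floer homology, Heistercamp showed that the number of closed Reeb
orbits on $\Si$ grows at least as fast as the number of conjugacy classes in $\pi_1(M)$
and, for generic $\Si$, as the homology of the free loop space, up to a linear factor. She
also extended the Ballmann--Ziller estimate to Reeb flows. We prove all three results by
applying the Morse inequalities to a proper function on a finite-dimensional vector
bundle. The manifold $M$ need not be orientable.
\end{abstract}

\section*{Introduction}

Consider a closed connected manifold $M$ of dimension $m\ge2$, its cotangent bundle
$\pi\colon T^*M\to M$ and the Liouville form $\lambda=p\,dq$. A smooth hypersurface
$\Si\subset T^*M$ is \emph{fiberwise starshaped} if it avoids the zero section and meets
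every ray from the origin of a fiber exactly once, transversally. Then
$\lambda_\Si:=\lambda|_\Si$ is a contact form. Its \emph{Reeb vector field} $R$ is given
by $\lambda_\Si(R)=1$ and $d\lambda_\Si(R,\cdot)=0$, and we write $\varphi^t$ for the flow
of $R$. In her thesis \cite{He11}, Heistercamp bounded the number of closed orbits of this
flow from below in terms of the topology of $M$. The purpose of this paper is to give an
elementary proof of her three main theorems.

\subsubsection*{The free loop space}

Fix a Riemannian metric $g$ on $M$. On the space $\La M$ of $W^{1,2}$ loops $\R/\Z\to M$
we have the energy $\E(q)=\frac12\int_0^1|\dot q|^2dt$ and the length
$\Lc(q)=\int_0^1|\dot q|\,dt$, with sublevel sets $\La^a=\{\E\le a\}$ and
$\Lc^L=\{\Lc\le L\}$. Note that $\La^{L^2/2}\subset\Lc^L$. The components $\La_cM$ are
indexed by the set $\cc(M)$ of conjugacy classes in $\pi_1(M)$. Let $\cc^a(M)$ consist of
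the classes whose component meets $\La^a$, and put
\[
E(M,g):=\liminf_{n\to\infty}\frac{\log\#\cc^{n^2/2}(M)}{n},\qquad
e(M):=\liminf_{n\to\infty}\frac{\log\#\cc^{n^2/2}(M)}{\log n}.
\]
For a field $\F$, let $B_\F(n)$ be the rank of the map
$H_*(\La^{n^2/2};\F)\to H_*(\La M;\F)$ induced by inclusion, summed over all degrees, and
put
\[
C(M,g):=\sup_\F\,\liminf_{n\to\infty}\frac{\log B_\F(n)}{n},\qquad
c(M,g):=\sup_\F\,\liminf_{n\to\infty}\frac{\log B_\F(n)}{\log n}.
\]

\subsubsection*{Statement of the results}

Let $\Od_R(\tau)$ be the set of \emph{geometrically distinct} closed Reeb orbits of period
at most $\tau$. Its growth rates are
\[
N_R:=\liminf_{\tau\to\infty}\frac{\log\#\Od_R(\tau)}{\tau},\qquad
n_R:=\liminf_{\tau\to\infty}\frac{\log\#\Od_R(\tau)}{\log\tau}.
\]
A closed orbit $\gamma$ of period $T$ is \emph{nondegenerate} if $1$ is not an eigenvalue
of $d\varphi^T(\gamma(0))$ on $\ker\lambda_\Si$. We call $\Si$ \emph{generic} if all closed
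orbits, iterates included, are nondegenerate. Throughout the paper, $g$ is scaled so that
\begin{equation}\label{e:norm}
|p|\le1\quad\text{for all }(q,p)\in\Si .
\end{equation}

\begin{thmA}
For every fiberwise starshaped hypersurface $\Si\subset T^*M$,
\begin{itemize}
\item[(i)] $N_R\ge E(M,g)$;
\item[(ii)] $n_R\ge e(M)-1$.
\end{itemize}
\end{thmA}

\begin{thmB}
For every generic fiberwise starshaped hypersurface $\Si\subset T^*M$,
\begin{itemize}
\item[(i)] $N_R\ge C(M,g)$;
\item[(ii)] $n_R\ge c(M,g)-1$.
\end{itemize}
\end{thmB}

\begin{thmC}
Let $M$ be simply connected, let $\Si$ be generic and let $\F$ be a field. There are
$\alpha,\beta>0$ such that for all large $\tau$,
\[
\#\Od_R(\tau)\ \ge\ \alpha\max_{1\le j\le\beta\tau}\dim H_j(\La M;\F).
\]
\end{thmC}

\begin{rmk}
These are Theorems A, B and C of \cite{He11}, without the orientability assumption. Two
conventions need comment.

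(1) In \cite{He11} the metric is rescaled during the proof rather than in the statements.
The assertions (ii) do not depend on $g$. For an arbitrary metric, the assertions (i) say
that $\varrho N_R\ge E(M,g)$ and $\varrho N_R\ge C(M,g)$, where $\varrho=\max_\Si|p|$. This
is optimal: for $\Si=\{|p|=\varrho\}$ over a hyperbolic surface, $N_R=1/\varrho$ and
$E(M,g)=C(M,g)=1$, see \cite{Ma69}. In particular (i) becomes false if the constant $1$ in
\eqref{e:norm} is replaced by a larger one, such as the $\sqrt2$ allowed in
\cite[Section 2.1]{He11}.

(2) In \cite{He11} the growth of $\#\cc^a(M)$ is measured against the energy $a$ instead of
the length. The resulting rates are $0$ and $e(M)/2$, so Theorem~A implies that version
for every metric.
\end{rmk}

The proof runs as follows. Closed Reeb orbits correspond to the $N$-periodic points of a
symplectic map $\phi$, and for large $N$ these points lie near the zero section. There
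$\phi$ has a generating function. Adding up $N$ copies of it and cutting off, we obtain a
\emph{proper} function $S$ on $T^*(M^N)$. A one-line estimate shows that the cut-off creates
no critical points at low levels. Next we sandwich a pair of sublevel sets of $S$ between
two Thom pairs over spaces of geodesic polygons. This forces the homology of the loop space
to pass through the sublevel sets, and the Morse inequalities give the orbits.

\subsubsection*{Earlier work}

For geodesic flows on simply connected manifolds, Theorem~B is due to Gromov \cite{Gr78}
and Theorem~C to Ballmann and Ziller \cite{BZ82}. For Reeb flows, the proofs we know of use
Floer theory. The one in \cite{He11} combines the sandwiching of Macarini--Schlenk
\cite{MS11}, the Abbondandolo--Schwarz isomorphism \cite{AS06} and the Morse--Bott theory of
Bourgeois--Oancea \cite{BO09}. Seidel \cite[Section 4a]{Se08} outlines an argument through
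symplectic homology, Macarini--Merry--Paternain \cite{MMP12} use Rabinowitz Floer homology,
and Weber \cite{We06} uses Floer homology to find an orbit in each nontrivial free homotopy
class. The existence of one orbit was proved by Hofer and Viterbo \cite{HV88} with an
infinite-dimensional linking argument, later simplified in \cite{AS20}.

Our method descends from Chaperon's broken geodesics \cite{Ch84}; Gol\'e \cite{Go94} used a
variant of them on cotangent bundles. The closest works are those of Viterbo \cite{Vi97} and
Kragh \cite{Kr18}. They discretize the action over a manifold of geodesic polygons and
identify the Conley index of the resulting function with a Thom space. The shape of $S$ and
the use of the Thom isomorphism come from them, while the comparison with two Riemannian
energies follows \cite{HV88,MS11}. We simplify this approach in two ways. Since $S$ is
proper, no isolating blocks or index pairs have to be constructed. And we never compute the
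homology of its sublevel sets: two inclusions of pairs replace the deformation to a model
Hamiltonian.

\medskip
Section~\ref{s:tools} lists the classical facts we use. In Section~\ref{s:crit} we
construct $S$, and in Section~\ref{s:loop} we relate it to the loop space. Theorems A, B
and C are deduced in Section~\ref{s:proofs}. The appendix contains a short proof of an
estimate of Gromov needed for Theorem~C.

\section{Definitions and tools}\label{s:tools}

We fix a field $\F$ of coefficients, and $\rho>0$ such that $2\rho$ is less than the
injectivity radius of $g$.

\subsection{Loops and closed orbits}

We regard $M\subset\La M$ as the set of constant loops. The inclusion of $\La M$ into the
space of continuous loops is a homotopy equivalence \cite[Section 1.2]{Kl78}, so homotopies
may be carried out in the latter space. Two loops at pointwise distance less than $2\rho$
are canonically homotopic, along shortest geodesics. In the same way, the set
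$\mathcal U\subset\La M$ of loops that stay at distance less than $\rho$ from their
initial point deformation retracts onto $M$.

A \emph{closed orbit} of period $T>0$ is a flow line $\gamma\colon\R/T\Z\to\Si$ up to time
shift, and its \emph{class} is the free homotopy class of $\pi\circ\gamma$. The iterates
$\gamma^k$ thus count as different closed orbits. As $R$ has no zeros and $\Si$ is compact,
all periods are at least some $\tau_0>0$. Hence the number $\nu(L)$ of closed orbits of
period at most $L$ satisfies
\begin{equation}\label{e:iter}
\nu(L)\le\frac{L}{\tau_0}\,\#\Od_R(L).
\end{equation}

\subsection{Polar coordinates}

Every nonzero $x\in T^*M$ is uniquely of the form $x=ru$ with $r=r(x)>0$ and $u\in\Si$. We
set $r=0$ on the zero section. By \eqref{e:norm}, $r(q,p)\ge|p|$. Define
\[
\phi^t(ru):=r\,\varphi^{rt}(u),\qquad\phi:=\phi^1,
\]
and let $\phi^t$ fix the zero section. This is the Hamiltonian flow of $r^2/2$. In polar
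coordinates $\lambda=r\lambda_\Si$, and $(r,u)\mapsto\varphi^r(u)$ pulls $\lambda_\Si$ back
to $\lambda_\Si+dr$. Therefore
\begin{equation}\label{e:exact}
\phi^*\lambda-\lambda=d(r^2/2).
\end{equation}

\subsection{Morse inequalities}\label{s:morse}

Let $f$ be a proper $C^1$ function on a finite-dimensional manifold, with regular values
$a'<a$. Suppose that the critical points in $f^{-1}[a',a]$ form finitely many circles,
possibly none. Suppose also that $f$ is smooth near these circles and that its Hessian has
nullity one on them. Then, with coefficients in any local system of one-dimensional
$\F$-vector spaces,
\begin{equation}\label{e:morse}
\dim H_k(\{f<a\},\{f<a'\})\le\#\{\text{circles of Morse index $k-1$ or $k$}\}.
\end{equation}
This is due to Bott \cite{Bo54}: a circle of index $i$ attaches an $i$-disc bundle, and so
contributes $H_{k-i}(S^1)$ with coefficients of rank one. Away from the critical points
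$C^1$ regularity is enough, since one may flow along any smooth vector field on which $df$
is negative.

\section{From Reeb orbits to critical points}\label{s:crit}

Fix $\ep\in(0,\frac14]$.

\subsection{A generating function}

\begin{lem}\label{l:gen}
There are constants $r_0>0$ and $C\ge1$, a fiber preserving homeomorphism $\Psi$ from
$\{r<r_0\}$ onto an open neighborhood $\Omega$ of the zero section, and a $C^1$ function
$K\colon T^*M\to\R$ with the following properties. The map $\Psi$ fixes the zero section;
off the zero section, $\Psi$ is a diffeomorphism and $K$ is smooth. Moreover:
\begin{itemize}
\item[(i)] On all of $T^*M$,
\[
(\tfrac12-\ep)|p|^2\le K\le C|p|^2,\qquad|\partial_pK|\le C|p|,\qquad
\langle p,\partial_pK\rangle-K\ge\tfrac14|p|^2 .
\]
\item[(ii)] For $d(q,q')<\rho$ put
\[
s(q,p,q'):=\langle p,\exp_q^{-1}q'\rangle-K(q,p).
\]
Let $x=(q,\eta)$ satisfy $r(x)<r_0$, and write $\Psi(x)=(q,p)$ and $\phi(x)=(q',\eta')$.
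Then the length of the path $\pi\phi^t(x)$, $0\le t\le1$, is at most $Cr(x)$ and less than
$\rho$. At the point $(q,p,q')\in T^*M\times M$ we have
\begin{equation}\label{e:gen}
s=\tfrac12r(x)^2,\qquad ds=\eta'\,dq'-\eta\,dq .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
The path has speed at most $r(x)\max_\Si|d\pi(R)|$, which gives the bounds on its length
for $C$ large and $r_0$ small. For $x=ru$ with $r$ small set
\[
v:=\exp_q^{-1}q',\qquad p:=\eta'\circ d_v\exp_q\in T_q^*M,\qquad\Psi(x):=(q,p).
\]
Since $(q',\eta')=r\varphi^r(u)$, we have $v=rX(r,u)$ and $p=rY(r,u)$, where $X$ and $Y$ are
smooth up to $r=0$, with $X(0,u)=d\pi(R(u))$ and $Y(0,u)=u$. Let $y(r,u)$ be the radial
coordinate of $Y(r,u)$, so that $y(0,u)=1$. In polar coordinates,
$\Psi(r,u)=(ry,Y/y)$. This map is the identity on $\{0\}\times\Si$ and has invertible
differential there. It is therefore a diffeomorphism between neighborhoods of
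$\{0\}\times\Si$ in $[0,\infty)\times\Si$.

Define $K_0$ near the zero section by
\[
K_0(\Psi(x)):=\langle p,v\rangle-\tfrac12r^2=r^2\bigl(\langle Y,X\rangle-\tfrac12\bigr).
\]
At $r=0$ we have $\langle Y,X\rangle=\lambda(R)=1$. Hence $K_0(ru)=r^2h_0(r,u)$, with $h_0$
smooth up to $r=0$ and $h_0(0,u)=\frac12$. Take a smooth function $f$ equal to $1$ on
$[0,2]$ and to $0$ on $[3,\infty)$, and set
\[
h:=\tfrac12+f(r/r_0)\,(h_0-\tfrac12),\qquad K(ru):=r^2h(r,u).
\]
Then $|h-\frac12|+|r\partial_rh|=O(r_0)$ uniformly. Choose $r_0$ so small that this is at
most $\ep$ and that $\Omega:=\Psi(\{r<r_0\})$ lies in $\{r<2r_0\}$. Thus $K=K_0$ on
$\Omega$. In canonical coordinates $dK=O(r)$ as $r\to0$, so $K$ is $C^1$ and $dK=0$ on the
zero section. For large $r$ we have $K=r^2/2$. The upper bounds in (i) follow. The lower
bounds follow from $r\ge|p|$ and
$\langle p,\partial_pK\rangle-K=r^2(h+r\partial_rh)$.

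It remains to prove \eqref{e:gen}. If $r(x)=0$, all terms vanish. The points $(q,p,q')$
with $r(x)>0$ form a smooth graph $\Gamma$ over an open subset of $T^*M$. On $\Gamma$ we
have $s=r(x)^2/2$ by the definition of $K_0$. By \eqref{e:exact}, the covectors $ds$ and
$\eta'dq'-\eta\,dq$ therefore agree on $T\Gamma$. They also agree in the $q'$-directions,
because $\partial_{q'}s=p\circ(d_v\exp_q)^{-1}=\eta'$. These directions and $T\Gamma$ span
the whole tangent space.
\end{proof}

\subsection{The discrete action}

Fix $c\in\cc(M)$ and an integer $N\ge2$. Let $Q=M^N$ and $W=T^*Q$. We write points of $W$
as $\bz=(\bq,\bp)$, with components $z_i=(q_i,p_i)$ for $i\in\Z/N$. Put
\[
\E_N(\bq):=\tfrac12\sum_id(q_i,q_{i+1})^2,\qquad b:=\rho^2/6 .
\]
If $\E_N(\bq)<3b$, consecutive points are at distance less than $\rho$. Then $\bq$
determines a geodesic polygon in $\La M$, which passes through $q_i$ at time $i/N$. For
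$a\le3b$ let $P^a\subset Q$ be the open set of those $\bq$ with $\E_N(\bq)<a$ whose polygon
is in the class $c$.

Choose a smooth function $\chi\colon Q\to[0,1]$ that vanishes on $P^b$ and equals $1$
outside $P^{2b}$. Define a smooth vector field $\bv$ on $Q$ by
$v_i:=(1-\chi)\exp_{q_i}^{-1}q_{i+1}$ on $P^{3b}$, and $\bv:=0$ elsewhere. Since
$|\bv|^2=2(1-\chi)^2\E_N$,
\begin{equation}\label{e:chi}
\chi(\bq)\le\tfrac12\quad\Longrightarrow\quad
\bq\in P^{3b}\ \text{ and }\ \E_N(\bq)\le2|\bv(\bq)|^2 .
\end{equation}
The \emph{discrete action} is the $C^1$ function
\[
S\colon W\to\R,\qquad S(\bq,\bp):=\langle\bp,\bv(\bq)\rangle-\sum_iK(q_i,p_i)+\chi(\bq).
\]
It is proper, because $Q$ is compact and $S\to-\infty$ as $|\bp|\to\infty$. Over $P^b$ it
equals $\sum_is(z_i,q_{i+1})$. Choose $a_0>0$, \emph{independent of $N$}, such that
\[
a_0\le\tfrac12,\qquad8C^2a_0<b,\qquad2a_0<r_0^2,\qquad\{|p|^2\le4a_0\}\subset\Omega .
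\]

\begin{prop}\label{p:crit}
Let $0<a\le a_0$ and $T=\sqrt{2Na}$. The critical points of $S$ at level $a$ are exactly
the points
\[
z_i=\Psi\bigl(\phi^i(\tfrac TNu)\bigr),\qquad i\in\Z/N,
\]
where $u$ lies on a closed orbit of period $T$ and class $c$. Each such orbit thus gives a
circle of critical points, near which $S$ is smooth. If the orbit is nondegenerate, the
Hessian of $S$ has nullity one on this circle.
\end{prop}

\begin{proof}
Let $U\subset W$ be the open set where $\bq\in P^b$ and all $z_i$ lie in $\Omega$.

\emph{Step 1: all the points in question lie in $U$.} At a critical point at level $a$ we
have $v_i=\partial_pK(z_i)$. Lemma~\ref{l:gen}(i) then gives
\[
a=\chi+\sum_i\bigl(\langle p_i,\partial_pK(z_i)\rangle-K(z_i)\bigr)\ \ge\
\chi+\tfrac14|\bp|^2 .
\]
Hence $z_i\in\Omega$ and $\chi\le\frac12$. By \eqref{e:chi},
$\E_N\le2|\bv|^2\le2C^2|\bp|^2\le8C^2a<b$, and the point lies in $U$.

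Now let $u$ lie on a closed orbit of period $T$. As $T/N=\sqrt{2a/N}<r_0$, the point $\bz$
of the statement is defined. By Lemma~\ref{l:gen}(ii), $\E_N(\bq)\le C^2a<b$, and the
polygon of $\bq$ is pointwise closer than $2\rho$ to the projected orbit. So $\bz\in U$ if
and only if the orbit has class $c$.

\emph{Step 2: the critical points in $U$.} On $U$ write $z_i=\Psi(x_i)$,
$x_i=(q_i,\eta_i)$ and $\phi(x_i)=(q_i',\eta_i')$. By \eqref{e:gen}, $\partial_ps$ vanishes
at $(z_i,q_i')$. Thus
\begin{equation}\label{e:dp}
\partial_{p_i}S=\exp_{q_i}^{-1}q_{i+1}-\exp_{q_i}^{-1}q_i' .
\end{equation}
These derivatives vanish if and only if $q_{i+1}=q_i'$ for all $i$. In that case
\eqref{e:gen} yields $dS=\sum_i(\eta_{i-1}'-\eta_i)\,dq_i$. So $\bz\in U$ is critical if and
only if $x_{i+1}=\phi(x_i)$ for all $i$. Then all $x_i$ have the same radial coordinate $r$,
and $S=Nr^2/2$. The level is $a$ precisely when $r=T/N$, and for $x_0=\frac TNu$ the equation
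$\phi^N(x_0)=x_0$ means $\varphi^T(u)=u$.

\emph{Step 3: the nullity.} At such a point all $z_i$ are off the zero section, so $S$ is
smooth nearby. In local coordinates, \eqref{e:gen} gives
\[
\partial_{q_i}S=\eta_{i-1}'-\eta_i+O\bigl(\max_j|q_{j+1}-q_j'|\bigr).
\]
Linearizing this and \eqref{e:dp}, we see that a tangent vector $(\delta x_i)_i$ is in the
kernel of the Hessian if and only if $\delta x_{i+1}=d\phi\,\delta x_i$ for all $i$. The
kernel is therefore isomorphic to the fixed space of $d\phi^N(x_0)$. In polar coordinates,
$(\delta r,\delta u)$ is fixed if and only if
\[
d\varphi^T\delta u+N\,\delta r\,R=\delta u .
\]
Applying $\lambda_\Si$, which is invariant under the flow, gives $\delta r=0$. For a
nondegenerate orbit the remaining condition says that $\delta u\in\R R$.
\end{proof}

\subsection{The index of a closed orbit}

The next lemma matters only for Theorem~C. It is the analogue of classical facts on closed
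geodesics \cite{Bo56}. For generating families, the Morse index is known to be related to
the Maslov index, see \cite{Maz15}, but we do not need this.

\begin{lem}\label{l:index}
To every nondegenerate closed orbit $\gamma$ one can assign an integer $\mu(\gamma)$,
independent of $N$ and $\ep$, such that:
\begin{itemize}
\item[(i)] the critical circle of $\gamma$ in Proposition~\ref{p:crit} has Morse index
$\mu(\gamma)+mN$;
\item[(ii)] if all iterates of $\gamma$ are nondegenerate, there is $\Delta\in\R$ with
$|\mu(\gamma^k)-k\Delta|\le2m$ for all $k\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
We allow time steps of different lengths. With $h$ and $Y$ as in the proof of
Lemma~\ref{l:gen}, put, for $r>0$ and $0\le tr<r_0$,
\[
\Psi_t(ru):=rY(tr,u),
\]
and put, for $(q,p)=ru$ and $t\ge0$,
\[
s_t(q,p,q'):=\langle p,\exp_q^{-1}q'\rangle-tr^2h(tr,u).
\]
Both are smooth up to $t=0$, and $\Psi_0$ is the identity. For $t>0$ we have
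$s_t(z,q')=t^{-1}s(tz,q')$, $\Psi_t(x)=t^{-1}\Psi(tx)$ and $\phi^t(x)=t^{-1}\phi(tx)$. So the
formula for $ds$ in \eqref{e:gen} holds for $(s_t,\Psi_t,\phi^t)$, and by continuity it also
holds at $t=0$.

Let $\gamma$ have period $T$, and let $\bt=(t_0,\dots,t_{N-1})\in[0,r_0)^N$ have sum $T$.
Consider
\[
S_\bt:=\sum_is_{t_i}(z_i,q_{i+1})\quad\text{near the point}\quad
z_i=\Psi_{t_i}\bigl(\gamma(t_0+\dots+t_{i-1})\bigr).
\]
The computations of Steps 2 and 3 above, with $\phi^{t_i}$ as the $i$-th map, show that this
is a critical point of nullity one. Since the nullity is constant and the $\bt$ form a
convex set, the Morse index depends neither on $\bt$, for given $N$, nor on the initial
point of $\gamma$.

Suppose that $t_i=0$, and let $\bt'$ be obtained by deleting $t_i$. In a chart, replace the
coordinate $q_i$ by $w=\exp_{q_i}^{-1}q_{i+1}$. The variable $p_i$ enters $S_\bt$ only through
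the term $\langle p_i,w\rangle$, and $S_\bt=S_{\bt'}$ on $\{w=0\}$. Hence
$S_\bt=S_{\bt'}+\langle p_i+F,w\rangle$ with $F$ smooth and independent of $p_i$. Taking
$p_i+F$ as a new coordinate, we see that the index of $S_\bt$ exceeds that of $S_{\bt'}$ by
$m$. Therefore
\[
\mu(\gamma):=\operatorname{index}S_\bt-mN
\]
does not depend on $N$. It does not depend on $\ep$ either, because the $t_i$ may be taken
arbitrarily small and $h=h_0$ near $r=0$. If all $t_i$ equal $t=T/N$, then
$S_\bt(\bq,\bp)=t^{-1}S(\bq,t\bp)$. This proves (i).

For (ii), let $S_k$ be the function obtained by repeating $\bt$ $k$ times. It computes
$\mu_k:=\mu(\gamma^k)$. Freeze the variables $q_0$ and $q_{kN}$ of $S_{k+l}$ at
$\pi\gamma(0)$. The same function results from $S_k\oplus S_l$ by freezing $q_0$ in each
summand. In both cases we restrict to codimension $2m$, which lowers the index by a number
between $0$ and $2m$. Thus $|\mu_{k+l}-\mu_k-\mu_l|\le2m$. So $\mu_k+2m$ is subadditive and
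$\mu_k-2m$ is superadditive. By Fekete's lemma, $\Delta:=\lim\mu_k/k$ exists and satisfies
$\mu_k-2m\le k\Delta\le\mu_k+2m$.
\end{proof}

\section{From the discrete action to the homology of the free loop space}\label{s:loop}

For $c\in\cc(M)$, $L>0$ and $j\ge0$ put $\Lc^L_c:=\Lc^L\cap\La_cM$ and
\[
d_j(c,L):=\rank\bigl(H_j(\Lc_c^L)\to H_j(\La M,M)\bigr).
\]
This section establishes the estimate from which everything else follows.

\begin{thm}\label{t:main}
Suppose that every closed orbit of class $c$ and period at most $L$ is nondegenerate. Then
at least $d_j(c,L)$ of these orbits satisfy $\mu\in\{j-1,j\}$.
\end{thm}

\subsection{Sandwiching}

Write $W^a:=\{S<a\}$. The homology of subsets of $W$ is taken with coefficients in $\F$
twisted by the orientation system of the vector bundle $W\to Q$. There is no twist if $M$ is
orientable.

\begin{prop}\label{p:sandwich}
For $0<a'<a\le a_0$, the map
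\[
H_j\bigl(P^{(1-2\ep)a}\bigr)\longrightarrow H_j\bigl(P^{8Ca},P^{8Ca'}\bigr)
\]
induced by inclusion factors through $H_{j+mN}(W^a,W^{a'})$.
\end{prop}

\begin{proof}
Abbreviate $B=P^{(1-2\ep)a}$, $A=P^{8Ca}$ and $A'=P^{8Ca'}$. Over $B$ we have $\chi=0$, and
so
\[
S\le|\bp||\bv|-(\tfrac12-\ep)|\bp|^2\le\frac{|\bv|^2}{2(1-2\ep)}=\frac{\E_N}{1-2\ep}<a .
\]
Thus $W|_B\subset W^a$.

Let $Z\subset W$ be the graph of the section $\bp=\bv/2C$, where vectors and covectors are
identified by the metric. Since $K\le C|p|^2$,
\[
S\ge\chi+\frac{|\bv|^2}{4C}\quad\text{on }Z .
\]
By \eqref{e:chi}, $Z\cap W^a$ lies over $A$, and $Z\cap W^{a'}$ lies over $A'$. For an open
set $V\subset Q$ put $\widehat V:=W|_V\cup(W\setminus Z)$. Let $D\subset W$ be a closed disc
bundle large enough to contain $Z$ and $\{S\ge0\}$. We have shown that
\begin{equation}\label{e:sandwich}
(W|_B,\,W|_B\setminus D)\ \subset\ (W^a,W^{a'})\ \subset\ (\widehat A,\widehat{A'}).
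\end{equation}
For open sets $V'\subset V$, excision and the Thom isomorphism, with $Z$ as the zero section,
give
\[
H_{j+mN}(\widehat V,\widehat{V'})\cong
H_{j+mN}\bigl(W|_V,\,W|_{V'}\cup(W|_V\setminus Z)\bigr)\cong H_j(V,V'),
\]
naturally with respect to inclusions. The inclusion
$W|_B\setminus D\subset W|_B\setminus Z$ is a homotopy equivalence, so the left pair in
\eqref{e:sandwich} maps to $(\widehat B,\widehat\emptyset)$ by a homology isomorphism. Hence
the composite inclusion in \eqref{e:sandwich} induces the map $H_j(B)\to H_j(A,A')$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Nondegenerate orbits are isolated among the closed orbits of nearby period. Since $\Si$ is
compact, there are only finitely many closed orbits of class $c$ and period at most $L$, and
there is $T>L$ such that no orbit of class $c$ has its period in $(L,T]$. Choose
$L'\in(L,T)$, then $\ep$ with $L'^2<(1-2\ep)T^2$, and then $N$ so large that
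$a:=T^2/2N\le a_0$. Finally choose $a'\in(0,a)$ with $2Na'<\tau_0^2$ and $16CNa'<\rho^2$.

By Proposition~\ref{p:crit}, $a'$ and $a$ are regular values of $S$, and the critical points
between these levels form one circle for each closed orbit of class $c$ and period at most
$L$. In view of \eqref{e:morse} and Lemma~\ref{l:index}(i), it suffices to show that
\begin{equation}\label{e:goal}
\dim H_{j+mN}(W^a,W^{a'})\ge d_j(c,L).
\end{equation}

Reparametrize each loop $q\in\Lc_c^L$ proportionally to $\int_0^t(|\dot q|+L'-L)$. The new
loop $\tilde q$ has speed at most $L'$ and depends continuously on $q$ in the uniform
topology. The point $\bq=(\tilde q(i/N))_i$ satisfies $\E_N(\bq)\le L'^2/2N<(1-2\ep)a$. Since
$L'/N<\sqrt{2a}<\rho$, its polygon is pointwise closer than $2\rho$ to $\tilde q$. We obtain
a map $\Lc_c^L\to P^{(1-2\ep)a}$ whose composition with the polygon map is homotopic to the
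inclusion $\Lc_c^L\subset\La M$.

The polygon of a point of $P^{8Ca'}$ has length at most $\sqrt{2N\E_N}<\rho$, so it lies in
$\mathcal U$. The map defining $d_j(c,L)$ is therefore the composition
\[
H_j(\Lc_c^L)\to H_j\bigl(P^{(1-2\ep)a}\bigr)\to H_j\bigl(P^{8Ca},P^{8Ca'}\bigr)\to
H_j(\La M,\mathcal U)\cong H_j(\La M,M).
\]
Now \eqref{e:goal} follows from Proposition~\ref{p:sandwich}. \qed

\begin{cor}\label{c:exist}
Let $\Si$ be fiberwise starshaped, not necessarily generic.
\begin{itemize}
\item[(i)] If $d_j(c,L)\ne0$ for some $j$, there is a closed orbit of class $c$ and period
at most $L$.
\item[(ii)] $\#\Od_R(\tau)\ge1$ for large $\tau$.
\end{itemize}
\end{cor}

\begin{proof}
(i) If there is no such orbit, the hypothesis of Theorem~\ref{t:main} holds vacuously, and so
$d_j(c,L)=0$.

(ii) We use the argument of Lyusternik and Fet. If $c$ is a nontrivial class, then
$d_0(c,L)=1$ for large $L$. If $M$ is simply connected, let $k\ge2$ be minimal with
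$\pi_k(M)\neq0$. The evaluation fibration $\La M\to M$ has a section, so
$\pi_i(\La M)\cong\pi_i(M)\oplus\pi_{i+1}(M)$. By Hurewicz,
$H_{k-1}(\La M;\Z)\cong\pi_k(M)\cong H_k(M;\Z)$, which is finitely generated and nonzero. For
a suitable field, $H_{k-1}(\La M)\ne0=H_{k-1}(M)$. Hence $d_{k-1}(c,L)\ne0$ for the trivial
class $c$ and large $L$. In both cases (i) applies.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{s:proofs}

\subsection{Proof of Theorem A}

Let $\tau$ be large and $n=\lfloor\tau\rfloor$. Every nontrivial class
$c\in\cc^{n^2/2}(M)$ contains a loop of length at most $\tau$, so $d_0(c,\tau)=1$. By
Corollary~\ref{c:exist}(i) there is a closed orbit of class $c$ and period at most $\tau$.
Together with \eqref{e:iter} and Corollary~\ref{c:exist}(ii), this gives
\[
\#\cc^{n^2/2}(M)\le\nu(\tau)+1\le\Bigl(\frac\tau{\tau_0}+1\Bigr)\#\Od_R(\tau).
\]
Take logarithms and divide by $\tau$ for (i), and by $\log\tau$ for (ii). \qed

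\subsection{Proof of Theorem B}

Again let $\tau$ be large and $n=\lfloor\tau\rfloor$. Summing Theorem~\ref{t:main} over all
$c$ and $j$ counts each orbit at most twice, so $\sum_{c,j}d_j(c,\tau)\le2\nu(\tau)$. We have
$\La^{n^2/2}\subset\Lc^\tau$, and the kernel of $H_*(\La M)\to H_*(\La M,M)$ has dimension at
most $\dim H_*(M)$. Hence
\[
B_\F(n)\le2\nu(\tau)+\dim H_*(M)\le
\Bigl(\frac{2\tau}{\tau_0}+\dim H_*(M)\Bigr)\#\Od_R(\tau).
\]
This holds for every field $\F$, and both assertions follow as before. \qed

\subsection{The simply connected case: proof of Theorem C}

Here there is only one class $c$. Write $b_j=\dim H_j(\La M)$, and let $\kappa$ be the
constant in Gromov's theorem, proved in the appendix. For $j\ge1$ that theorem gives
$d_j(c,\kappa j)\ge b_j-\dim H_j(M)$. As $\nu(\kappa j)$ is finite, Theorem~\ref{t:main}
shows in particular that each $b_j$ is finite.

Let $j\ge4m+2$. Then $H_j(M)=0$, so at least $b_j$ closed orbits have period at most
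$\kappa j$ and $\mu\in\{j-1,j\}$. As in \cite{BZ82}, we bound how many of them can be iterates
of one simple orbit $\gamma$. If $\gamma^k$ is among them, then $k\le\kappa j/\tau_0$, and
Lemma~\ref{l:index}(ii) gives
\[
\tfrac j2\le j-1-2m\le k\Delta\le j+2m .
\]
Thus $\Delta\ge\tau_0/2\kappa$, and $k\Delta$ lies in a fixed interval of length $4m+1$. This
leaves at most $n_0:=1+2\kappa(4m+1)/\tau_0$ values of $k$. Consequently
\[
\#\Od_R(\tau)\ge b_j/n_0\qquad\text{for }4m+2\le j\le\tau/\kappa .
\]
Since $\#\Od_R(\tau)\ge1$ for large $\tau$, Theorem~C holds with $\beta=1/\kappa$ and
$1/\alpha=\max\{n_0,b_1,\dots,b_{4m+1}\}$. \qed

\appendix
\section{Gromov's theorem}

For completeness we prove the following result of \cite{Gr78}. The argument is Gromov's,
carried out with the simplicial polygons of Milnor \cite{Mi56}.

\begin{thmG}
If $M$ is simply connected, there is $\kappa>0$ such that
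$H_j(\Lc^{\kappa j})\to H_j(\La M)$ is onto for all $j\ge1$.
\end{thmG}

\begin{proof}
Triangulate $M$ smoothly, and write $x_w$ for the barycentric coordinate of $x\in M$ at the
vertex $w$. Let $\theta=1/(2m+2)$, and define $G\colon M\to M$ by taking the coordinates of
$G(x)$ proportional to $\max(x_w-\theta,0)$. This map is linearly homotopic to the identity.
If $|y_w-x_w|<\theta$ for all $w$, then $G(y)$ lies in the smallest closed simplex containing
$x$.

The loops $q$ in the support of a given $j$-cycle are equicontinuous. So for large $N$ each
$G\circ q$ maps each interval $[\frac iN,\frac{i+1}N]$ into a closed simplex, where it can be
straightened by a linear homotopy. Let $\Pi\subset M^N$ be the set of cyclic sequences in
which any two consecutive points lie in a common simplex. We have shown that the class of the
cycle comes from $H_j(\Pi)$, under the map sending a sequence to its linear polygon. Now $\Pi$
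is a subcomplex of $M^N$ for the product cell structure, so the class comes from the
$j$-skeleton of $\Pi$. A sequence in this skeleton has at most $j$ entries that are not
vertices. Hence at most $2j$ sides of its polygon leave the $1$-skeleton of $M$.

Since $M$ is simply connected, a regular neighborhood of its $1$-skeleton is contractible in
$M$. By homotopy extension and smoothing, there is a smooth map $F\colon M\to M$, homotopic to
the identity and constant on the $1$-skeleton. Let $\ell>0$ bound the length of the $F$-image
of any straight segment in a simplex. Composing the polygons with $F$ preserves the homology
class and maps the $j$-skeleton of $\Pi$ continuously into $\Lc^{2\ell j}$. Take
$\kappa=2\ell$.
\end{proof}

\end{document}
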